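\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bA}{\mathbf A}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Filtered quantum algebras]{Filtered Quantum Algebras and the De Concini--Kac--Procesi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study filtered deformations of quasipolynomial algebras at a primitive $m$th root of unity. For good $m$, the dimension of every irreducible representation is shown to be divisible by $m^{\frac12\dim\cO}$, where $\cO$ is its symplectic leaf. Neither solvability nor a group action is assumed. A version for all $m\ge2$ is given, and it is exact for graded solvable algebras. As an application, the conjecture of Song and Zhang on quantum symmetric pairs is proved away from the bad primes, and hence completely in the classical types.
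\end{abstract}
\maketitle

\section{Introduction}

Many quantum algebras have a basis of ordered monomials in generators $x_1,\dots,x_n$ which satisfy
\begin{equation}\label{rel}
x_ix_j=q^{h_{ij}}x_jx_i+r_{ij},
\end{equation}
where $r_{ij}$ is of lower order than $x_ix_j$. When $q$ is a primitive $m$th root of unity, the elements $x_i^m$, possibly corrected by lower terms, often generate a central Poisson subalgebra. An irreducible module $V$ then determines a symplectic leaf $\cO$, and De Concini, Kac and Procesi \cite{DKP} conjectured that for suitable $m$
\begin{equation}\label{eq}
\dim V=m^{\frac12\dim\cO}.
\end{equation}
Jakobsen and Zhang \cite{JZ} proved this for the quantized Heisenberg space $F_q(N)$ and odd $m$, by determining all the leaves and all the modules. Panov \cite{P1,P2} then established it, for the leaves of the full center, in a large class of iterated $q$-skew Ore extensions.

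Without solvability (\ref{eq}) fails, already for $U_q(\mathfrak{sl}_2)$. The statement which can survive is
\begin{equation}\label{div}
m^{\frac12\dim\cO}\ \text{ divides }\ \dim V .
\end{equation}
For quantized enveloping algebras this is due to Kremnizer \cite{Kr} and Sevostyanov \cite{Se}, whose proofs use quantum flag manifolds and $q$-$W$-algebras. For quantum symmetric pairs it is a recent conjecture of Song and Zhang \cite[Conjecture 7.6]{SZ}, who proved it for the leaves of maximal dimension.

Here we prove (\ref{div}) for \emph{every} algebra of the above kind and every good $m$ (Theorem~\ref{main}). Goodness is a condition on the matrix $(h_{ij})$ alone, and it is the weakest possible such condition. For the remaining $m\geq 2$ the theorem provides a corrected divisor. We know of no earlier result of this kind which is not tied to solvability or to a particular family of algebras.

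The proof degenerates a leaf, together with the modules over it, to the associated quasipolynomial algebra. Degenerations were used in this way in modular representation theory by Premet and Skryabin \cite{PS} and Tikaradze \cite{T}. The difficulty is that the rank of a Poisson structure may drop in a limit. Our main point is that here it does not. We deduce this from the discriminant, whose Poisson normality was observed by Nguyen, Trampel and Yakimov \cite{NTY}, by reducing modulo a large prime unrelated to $m$.

Section~\ref{s2} fixes the class of algebras. Section~\ref{s3} contains the result on ranks, and Section~\ref{s4} derives the main theorem from it. In Section~\ref{s5} we show that for graded solvable algebras our divisor is the dimension itself, and we recover the theorem of \cite{JZ}. Section~\ref{s6} treats quantum symmetric pairs. There the conjecture of Song and Zhang is obtained whenever $m$ has no bad prime factor.

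\section{The algebras and their basic properties}\label{s2}

Let $m\ge2$ and let $\varepsilon$ be a primitive $m$th root of unity. Let $\Lambda\supset\C[q,q^{-1}]$ be a discrete valuation ring with uniformizer $q-\varepsilon$ and residue field $\C$. Then $\hbar=m(q^m-1)$ is also a uniformizer.

Fix a skew-symmetric integral $n\times n$ matrix $H=(h_{ij})$ and integers $w_1,\dots,w_n\ge0$. The set $L=\{i\mid w_i=0\}$, which may be empty, will index the invertible generators. Put
\[
M=\{\nu\in\Z^n\mid \nu_i\ge0\text{ for }i\notin L\},\qquad |\nu|=\sum w_i\nu_i .
\]
We call $|\nu|$ the \emph{weight} of a monomial with exponent $\nu$. ``Lower terms'' are linear combinations of monomials of smaller weight.

We consider a $\Lambda$-algebra $\bA$ with the following property.
\begin{itemize}
\item[(A1)] The monomials $x^\nu=x_1^{\nu_1}\cdots x_n^{\nu_n}$, $\nu\in M$, form a $\Lambda$-basis, and
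\[
x^\mu x^\nu=q^{\sum_{i>j}h_{ij}\mu_i\nu_j}x^{\mu+\nu}+\text{lower terms}.
\]
\end{itemize}
Let $A=\bA/\hbar\bA$. If $z\in A$ is central and tildes denote lifts to $\bA$, then $D_z(a)=\hbar^{-1}[\tilde z,\tilde a]\bmod\hbar$ is a derivation of $A$. The formula $\{z,z'\}=D_z(z')$ defines a Poisson bracket on the center. Our second and last standing assumption is the one needed to formulate the conjecture.
\begin{itemize}
\item[(A2)] There are central elements $X_i=x_i^m+\text{lower terms}$ in $A$ such that the span $Z$ of the $X^\nu$, $\nu\in M$, is closed under the bracket.
\end{itemize}

\begin{Rem}
Given the basis, the product rule in (A1) follows by induction on the weight from the relations (\ref{rel}), provided each $r_{ij}$ has weight less than $w_i+w_j$. In the setting of \cite[\S3.1]{JZ}, where $r_{ij}$ for $i>j$ involves only $x_1,\dots,x_{i-1}$, any rapidly increasing positive weights will do.
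\end{Rem}

The associated graded algebra $\overline A$ of $A$ is the quasipolynomial algebra with relations $x_ix_j=\varepsilon^{h_{ij}}x_jx_i$. For $\nu\in M$ and $a\in\{0,\dots,m-1\}^n$, the element $X^\nu x^a$ has leading term $x^{m\nu+a}$, so these elements form a basis of $A$. Thus $Z$ is a polynomial ring with the $X_i$, $i\in L$, inverted, and $A$ is free over $Z$ on the $x^a$. From now on $X^\nu\in Z$ is given the weight $|\nu|$. Comparing leading terms we obtain the following.

\begin{Lem}\label{sc}
Write $x^ax^b=\sum_cz_{ab}^cx^c$ with $z^c_{ab}\in Z$. Then $z_{ab}^c$ has weight at most $(|a|+|b|-|c|)/m$, and its component of this weight is the corresponding structure constant of $\overline A$.\qed
\end{Lem}

In the same way, since $(q^{m^2h}-1)/\hbar$ specializes to $h$,
\begin{equation}\label{P1}
\{X_i,X_j\}=h_{ij}X_iX_j+\text{lower terms}.
\end{equation}

\begin{Def}
For $L\subset S\subset\{1,\dots,n\}$ let $H_S=(h_{ij})_{i,j\in S}$. Over $\Z$ this matrix is congruent to the direct sum of a zero matrix and of blocks $\left(\begin{smallmatrix}0&-m_j\\m_j&0\end{smallmatrix}\right)$ with $m_j\ne0$, $1\le j\le\frac12\rank H_S$. Put
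\[
\deg_m(H_S)=\prod_j\frac m{\gcd(m,m_j)} .
\]
We call $m$ \emph{good} if every such $H_S$ keeps its rank modulo every prime factor of $m$. In that case $\deg_m(H_S)=m^{\frac12\rank H_S}$.
\end{Def}

Goodness is the first of the three admissibility conditions in \cite[Definition 2.18]{P2}.

\begin{Lem}\label{qp}
Let $\kappa\supset\C$ be an algebraically closed field, let $c_1,\dots,c_n\in\kappa$, and suppose that $S=\{i\mid c_i\ne0\}$ contains $L$. Then all irreducible modules of $(\overline A\otimes\kappa)/(x_i^m-c_i)$ have dimension $\deg_m(H_S)$, and there are $m^{|S|}/\deg_m(H_S)^2$ of them.
\end{Lem}

\begin{proof}
The $x_i$ with $i\notin S$ generate a nilpotent ideal. The quotient is a twisted group algebra of $(\Z/m)^S$ with commutator form $H_S$. It is a product of matrix algebras, each of dimension equal to the index of the radical of this form; cf.\ \cite[\S7]{DP}.
\end{proof}

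\section{The Poisson structure and its degenerations}\label{s3}

\subsection{The discriminant}

\begin{Lem}[cf.\ \cite{NTY}]\label{disc}
Let $E$ be an algebra which is free of finite rank over a central subalgebra $C$. Let $\psi$ be its discriminant, that is, the determinant of the trace form of the regular representation in some basis. If a derivation $D$ of $E$ preserves $C$, then $D\psi\in C\psi$.
\end{Lem}

\begin{proof}
Let $N$ be the matrix expressing $D$ on the basis. The matrices of left multiplication satisfy $l_{Da}=D(l_a)+[N,l_a]$, so $D$ commutes with the trace. The Gram matrix $G$ therefore satisfies $DG=N^tG+GN$, whence $D\psi=2\tr(N)\psi$.
\end{proof}

In $\overline A$, the trace of $x^ax^b$ is a non-zero multiple of $X^{(a+b)/m}$ if $a+b\in m\Z^n$, and it is zero otherwise. By Lemma~\ref{sc} this determines the leading term of the discriminant $\Delta$ of $A$ over $Z$ (cf.\ \cite{CPWZ}). After rescaling $\Delta$ we have
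\begin{equation}\label{P2}
\Delta=(X_1\cdots X_n)^k+\text{lower terms},\qquad \Delta\text{ divides every }\{X_i,\Delta\},
\end{equation}
where $k=(m-1)m^{n-1}\neq0$. The rest of this section uses nothing but (\ref{P1}) and (\ref{P2}).

\subsection{Limits of subvarieties}\label{lim}

Let $Y\subset\Spec Z$ be closed and irreducible. Let $\mathcal R\subset\C(Y)[t]$ be the $\C$-algebra generated by $t$, the elements
\[
y_i=t^{mw_i}X_i ,
\]
and the $y_i^{-1}$ with $i\in L$. It is an affine domain of dimension $\dim Y+1$, and $t$ is not a unit in it. Localize the normalization of $\mathcal R$ at a minimal prime over $t$. This gives a discrete valuation ring $\cV$ of $\C(Y)(t)$. Its residue field $\kappa$ has transcendence degree $\dim Y$ and is finite over the field generated by the residues $\bar y_i$. We call
\[
S=\{i\mid\bar y_i\ne0\}
\]
a \emph{limit set} of $Y$. Note that $L\subset S$ and $|S|\ge\dim Y$.

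\begin{Prop}\label{rank}
Suppose that the ideal of $Y$ is a Poisson ideal and that the bracket has generic rank $2d$ on $Y$. Then $\rank H_S=2d$ for every limit set $S$ of $Y$.
\end{Prop}

This does not follow from (\ref{P1}) alone, as the bracket $\{X_1,X_2\}=1$ shows. The proof will be given after a series of lemmas in positive characteristic.

\subsection{Hamiltonian vector fields in characteristic $p$}\label{charp}

In this subsection $\Bbbk$ is a field of characteristic $p>\max(n,k,2)$, $R=\Bbbk[X^\nu\mid\nu\in M]$, and $K$ is the fraction field of $R$. We are given a Poisson bracket $\pi$ on $R$ and an element $\Delta\in R$ which satisfy (\ref{P1}) and (\ref{P2}). Write
\[
\xi_f=\{f,\cdot\},\qquad \partial_i=X_i\,\partial/\partial X_i .
\]
The bracket $\{X_i,X_j\}_0=h_{ij}X_iX_j$ is denoted by $\pi_0$, and objects attached to it carry an index $0$.

We need three standard formulas. By Jacobson's formula, $(u+v)^p-u^p-v^p$ is a universal sum of iterated commutators of $u$ and $v$. Moreover, let $\xi$ be a derivation of a commutative ring of characteristic $p$, and let $u$ be an operator with $[u,a]=\xi(a)$ for all $a$ in the ring. Then (see \cite{Ho})
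\begin{equation}\label{hoch}
(au)^p=a^pu^p+(a\xi)^{p-1}(a)\,u,\qquad (u+a)^p=u^p+a^p+\xi^{p-1}(a).
\end{equation}
In particular, if a module $\mathcal G$ of derivations is closed under commutators, then $\xi\mapsto\xi^p$ is $p$-linear on $\mathcal G$ modulo $\mathcal G$. Here a map $\phi$ is $p$-linear if it is additive and $\phi(a\xi)=a^p\phi(\xi)$.

\begin{Def}
Let $e_1,\dots,e_s\in\{1,p\}$. A \emph{tensor} of type $(e_1,\dots,e_s)$ is a map
\[
\Theta(f_1,\dots,f_s)=\sum c_{i_1\dots i_s}(\partial_{i_1}f_1)^{e_1}\cdots(\partial_{i_s}f_s)^{e_s},\qquad c_{i_1\dots i_s}\in K .
\]
It is \emph{logarithmic} if for all $f_j\in\{X_1,\dots,X_n,\Delta\}$,
\[
\Theta(f_1,\dots,f_s)\in\Big(\prod_{j:\,f_j=\Delta}\Delta^{e_j}\Big)R .
\]
The coefficients $c_{i_1\dots i_s}$ are then Laurent polynomials. The \emph{weight} of $\Theta\neq0$ is the largest weight of a monomial occurring in them, and the terms of this weight form the \emph{top part} of $\Theta$.
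\end{Def}

\begin{Lem}\label{top}
Every monomial in the top part of a non-zero logarithmic tensor lies in $R$. Hence a logarithmic tensor without terms of weight $\ge0$ is zero.
\end{Lem}

\begin{proof}
Write the top part as $\sum_{|\nu|=\gamma}X^\nu c_\nu$, where $c_\nu$ is regarded as a multilinear form on $\Bbbk^n$. Fix $i_0\notin L$. Choose each $f_j$ among $\Delta$ and the $X_i$ with $i\ne i_0$, and let $\mu_j$ be the exponent of its leading monomial. The entries of $\mu_j$ are integers, so they are fixed by the Frobenius map. Dividing $\Theta(f_1,\dots,f_s)$ by the prescribed power of $\Delta$, we get an element of $R$ whose component of the highest possible weight is
\[
\Big(\prod_{j:\,f_j\ne\Delta}f_j^{e_j}\Big)\sum_{|\nu|=\gamma}c_\nu(\mu_1,\dots,\mu_s)X^\nu .
\]
The first factor does not involve $X_{i_0}$. So $\nu_{i_0}<0$ implies $c_\nu(\mu_1,\dots,\mu_s)=0$. As $k\ne0$ in $\Bbbk$, the available vectors $\mu_j$ span $\Bbbk^n$, and therefore $c_\nu=0$.
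\end{proof}

Let $\fL$ be the set of logarithmic vector fields, that is, of derivations of $R$ which preserve $\Delta R$. It is an $R$-module, closed under commutators and $p$th powers. It contains the $\xi_f$ with $f\in R$, and also $\rho=\Delta^{-1}\xi_\Delta$.

The bivector $\pi$ is logarithmic. An alternating tensor vanishes when $\Delta$ is inserted twice, so exterior products of logarithmic polyvectors are logarithmic. Let $2l$ be the rank of $H$ over $\Bbbk$. Then $\pi^{l+1}$ has no terms of weight $\geq0$ and hence vanishes, while $\Pi=\pi^l/l!$ has the non-zero top part $\Pi_0$. Thus $\pi$ has rank $2l$ over $K$. If $l=0$ the lemmas below are trivial, so we assume $l>0$.

Let $\cF$ be the $K$-span of the $\xi_f$. It is closed under commutators, and $\zeta\in\cF$ if and only if $\zeta\wedge\Pi=0$. It carries the symplectic form $\omega$ defined by $\omega(\zeta,\xi_g)=\zeta(g)$.

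\begin{Lem}\label{pcl}
$\cF$ is closed under $p$th powers.
\end{Lem}

\begin{proof}
Put $\lambda_i=X_i^{-1}\xi_{X_i}$. Then $\xi_f^p\wedge\Pi=\sum_i(\partial_if)^p\,\lambda_i^p\wedge\Pi$, and this defines a tensor of type $(p,1,\dots,1)$. It is logarithmic, because $\xi_{X_i}^p\in\fL$ and $\xi_\Delta^p=\Delta^p\rho^p$. Modulo negative weights we have $\lambda_i^p\equiv(\sum_jh_{ij}\partial_j)^p=\sum_jh_{ij}\partial_j$, and the exterior product of this field with $\Pi_0$ is zero. So the tensor vanishes by Lemma~\ref{top}.
\end{proof}

\begin{Lem}\label{om}
Let $\zeta,\zeta'\in\fL\cap\cF$ have weights at most $\gamma,\gamma'$, and let $\bar\zeta,\bar\zeta'$ be their components of these weights. Then $\bar\zeta,\bar\zeta'\in\cF_0$. Moreover $\omega(\zeta,\zeta')$ lies in $R$ and has weight at most $\gamma+\gamma'$, and its component of this weight is $\omega_0(\bar\zeta,\bar\zeta')$.
\end{Lem}

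\begin{proof}
The first claim follows from $\zeta\wedge\Pi=\zeta'\wedge\Pi=0$. In a symplectic basis one sees that
\begin{equation}\label{wedge}
\zeta\wedge\zeta'\wedge\pi^{l-1}/(l-1)!=\omega(\zeta,\zeta')\,\Pi .
\end{equation}
Write $\omega(\zeta,\zeta')=a/b$ with $a,b\in R$ coprime. The left side of (\ref{wedge}) is logarithmic and $R$ is factorial, so $\Pi/b$ is logarithmic. By Lemma~\ref{top}, the top part of $b$ divides in $R$ the coefficients of $\Pi_0$, which are constants. It is therefore a unit and has weight $0$. Since $R$ has no negative weights, $b$ is a unit. The remaining claims follow by comparing weights in (\ref{wedge}).
\end{proof}

Call $\zeta\in\cF$ a \emph{Poisson field} if it is a derivation of the bracket. Examples are $\xi_f$, $\xi_f^p$ and $f^{p-1}\xi_f$. For a Poisson field $\zeta$ and $\xi\in\cF$ put
\[
c(\zeta,\xi)=\omega(\zeta,\xi^p)-\xi^{p-1}\big(\omega(\zeta,\xi)\big).
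\]
This is Cartier's operator along $\cF$, applied to the form $\omega(\zeta,\cdot)$.

It is $p$-linear in $\xi$. Indeed, $\nabla_\xi=\xi+\omega(\zeta,\xi)$ is $K$-linear in $\xi$. It preserves commutators, because its curvature on a pair $\xi_f,\xi_g$ is $\{f,\zeta g\}+\{\zeta f,g\}-\zeta\{f,g\}=0$. By Jacobson's formula and (\ref{hoch}), the expression
$\nabla_\xi^p-\nabla_{\xi^p}=\omega(\zeta,\xi)^p-c(\zeta,\xi)$
is then $p$-linear.

\begin{Lem}\label{car}
For $f,g\in R$ we have
\[
c(\xi_f,\xi_g)=0,\qquad c(f^{p-1}\xi_f,\xi_g)=\{f,g\}^p,\qquad c(\xi_f^p,\xi_g)=\{f,g\}^p .
\]
\end{Lem}

\begin{proof}
The first formula is immediate from $\omega(\xi_f,\xi)=-\xi(f)$. For the second, apply (\ref{hoch}) to the operator $f^{-1}\circ\xi\circ f=\xi+\xi(f)/f$. This gives
\[
\xi^{p-1}\big(f^{p-1}\xi(f)\big)-f^{p-1}\xi^p(f)=-\xi(f)^p,
\]
and we take $\xi=\xi_g$.

For the third, consider
\[
\Theta(f,g)=c(\xi_f^p,\xi_g)=\omega(\xi_f^p,\xi_g^p)-\xi_g^{p-1}\xi_f^p(g).
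\]
In the enveloping algebra of the Lie algebra $(R,\{\cdot,\cdot\})$, the element $\xi_g^{p-1}\xi_f^p(g)$ is the commutator of the $p$th powers of $f$ and $g$. Hence $\Theta$ is skew-symmetric. By the $p$-linearity of $c$, it is a tensor of type $(p,p)$. Lemmas~\ref{pcl} and~\ref{om} give
\[
\Theta(X_i,X_j)\in R,\qquad\Theta(X_i,\Delta)=\Delta^pc(\xi_{X_i}^p,\rho)\in\Delta^pR ,
\]
and $\Theta(\Delta,\Delta)=0$. So $\Theta$ is logarithmic.

By Lemma~\ref{om}, $\Theta$ has no terms of positive weight, and its part of weight $0$ may be computed with $\pi_0$. For $\pi_0$ one has $\xi_{X_i}^p=X_i^{p-1}\xi_{X_i}$, and $\xi_{X_j}$ kills $X_i^pX_j$. Thus $\Theta_0(X_i,X_j)=h_{ij}X_i^pX_j^p$. The logarithmic tensor $\Theta(f,g)-\{f,g\}^p$ therefore has no terms of weight $\ge0$, and it vanishes.
\end{proof}

The next lemma is the goal of this subsection. It is a multiplicative counterpart of the restricted Poisson structures of Bezrukavnikov and Kaledin \cite{BK}, for which $\xi_f^p$ itself is Hamiltonian. The use in characteristic $p$ of a polynomial with leading term $X_1\cdots X_n$ was suggested by Knutson's work \cite{Kn}.

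\begin{Lem}\label{res}
For every $f\in R$ there is a $g\in R$ such that
\[
\xi_f^p=f^{p-1}\xi_f+\xi_g .
\]
\end{Lem}

\begin{proof}
Let $\mathcal E$ be the space of Poisson fields $\zeta\in\fL\cap\cF$ with $c(\zeta,\xi_{X_j})=0$ for all $j$. By Lemma~\ref{car} it contains $\xi_f^p-f^{p-1}\xi_f$ and all the $\xi_g$ with $g\in R$. We show that every element of $\mathcal E$ is such a $\xi_g$.

Let $0\ne\zeta\in\mathcal E$ have weight $\gamma$. By Lemma~\ref{top}, its top part is a sum of fields $X^\nu\sum_ja_j\partial_j$ with distinct $\nu\in M$ and $0\ne a\in\Bbbk^n$. By Lemma~\ref{om}, the top part is a Poisson field for $\pi_0$ and is annihilated by $c_0$. Since $\pi_0$ is $\Z^n$-graded, the same holds for each summand. Put $b_j=\sum_i\nu_ih_{ij}$. Evaluated on the generators, the two conditions on a summand read
\[
a_ib_j=a_jb_i,\qquad a_j(1-b_j^{p-1})=0\qquad\text{for all }i,j.
\]
The second shows that $b\ne0$, and the first then shows that $a$ is a multiple of $b$. But $X^\nu\sum_jb_j\partial_j=\{X^\nu,\cdot\}_0$. So the top part of $\zeta$ equals $\{u,\cdot\}_0$ for some $u\in R$ homogeneous of weight $\gamma$. The field $\zeta-\xi_u\in\mathcal E$ is then zero or has smaller weight. By Lemma~\ref{top} this process terminates.
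\end{proof}

\subsection{Proof of Proposition~\ref{rank}}

We return to the notation of \S\ref{lim}. Extend the bracket to $\C(Y)(t)$ by $\{t,\cdot\}=0$. For $i,j\in S$ the elements $y_i,y_j$ are units of $\cV$, so (\ref{P1}) gives
\begin{equation}\label{Pij}
P_{ij}:=\frac{\{X_i,X_j\}}{X_iX_j}\in h_{ij}+t\cV .
\end{equation}
Hence $\rank H_S\le2d$. We may assume $d>0$, and we must find $J\subset S$ with $|J|=2d$ and $\det(h_{ij})_{i,j\in J}\ne0$.

\smallskip\noindent\emph{Step 1: the choice of $J$.}
Choose $T\subset S$ such that the $\bar y_i$, $i\in T$, form a transcendence basis of $\kappa$. Then $t$ and these $y_i$ form a transcendence basis of $\C(Y)(t)$. For $j\in T$ let $\partial_j$ be the derivation with $\partial_jt=0$ and $\partial_jy_i=\delta_{ij}y_i$ for $i\in T$.

Each $\partial_j$ preserves $\cV$. To see this, write the completion of $\cV$ as $\kappa[[\tau]]$, with a coefficient field containing the $y_i$, $i\in T$, and with $t=c\tau^r$, $c\in\kappa$. Extend $\partial_j$ from $\C(y_i\mid i\in T)$ to $\kappa$, and then continuously to $\kappa[[\tau]]$ by $\partial_j\tau=-\tau\,\partial_j(c)/(rc)$. The result kills $t$. By uniqueness of extensions to algebraic field extensions, it agrees with $\partial_j$ on $\C(Y)(t)$.

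The Hamiltonian fields span a $2d$-dimensional subspace of the span of the $\partial_j$. Write a basis of this subspace as a $2d\times|T|$ matrix, and let $J\subset T$ index a maximal minor of least valuation. By Cramer's rule the subspace has a basis
\[
\vartheta_j\in\partial_j+\sum_{i\in T\setminus J}\cV\,\partial_i\qquad(j\in J).
\]
The $\vartheta_j$ preserve $\cV$, kill $t$, and satisfy $\vartheta_jX_i=\delta_{ij}X_i$ for $i\in J$. Expanding Hamiltonian fields in this basis gives
\begin{equation}\label{br}
\{f,g\}=\sum_{i,j\in J}P_{ij}\,\vartheta_i(f)\vartheta_j(g).
\end{equation}
So $P=(P_{ij})_{i,j\in J}$ has non-zero determinant, and $t^N/\det P\in\cV$ for some $N$.

Suppose that $(h_{ij})_{i,j\in J}$ is singular. Then there are integers $a_i$, $i\in J$, without common factor, such that $\sum_ia_ih_{ij}=0$ for all $j\in J$. We shall derive a contradiction.

\smallskip\noindent\emph{Step 2: reduction modulo $p$.}
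There are a finitely generated subring $B_0\subset\C$ and a finitely generated $B_0$-subalgebra $B\subset\cV$ such that $B$ is stable under the $\vartheta_j$ and contains
\[
t,\quad y_1,\dots,y_n,\quad y_i^{-1}\ (i\in S),\quad (P_{ij}-h_{ij})/t\ (i,j\in J),\quad t^N/\det P .
\]
Indeed, inverting one suitable element in the normalization of $\mathcal R$ gives such an algebra over $\C$. Choose finitely many generators for it, including the listed elements. Only finitely many scalars are needed to express their images under the $\vartheta_j$, and we put these into $B_0$.

We also let $B_0$ contain the coefficients of $\Delta$, of the $\{X_i,X_j\}$ and of the $\{X_i,\Delta\}/\Delta$. The ring $B/tB$ maps to $\kappa\supset\C$. By generic freeness we may therefore assume, after inverting an element of $B_0$, that $B/tB$ is a non-zero free $B_0$-module.

Choose a quotient field $\Bbbk=B_0/\mathfrak n$ of characteristic $p>\max(N,n,k,2)$, and put $\bar B=B/\mathfrak nB$. By freeness, $t$ is neither a zero divisor nor a unit in $\bar B$. The $\vartheta_j$ act on $\bar B$ and on $\bar B[t^{-1}]$, and (\ref{br}) makes the latter a Poisson algebra. The reduction $R$ of $Z$ satisfies the assumptions of \S\ref{charp}, and $X_i\mapsto t^{-mw_i}y_i$ is a Poisson homomorphism $R\to\bar B[t^{-1}]$.

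Let $C\subset\bar B[t^{-1}]$ be obtained from the image of $R$ by inverting the $X_j$, $j\in J$, and $\det P$. It is a Poisson subalgebra. For $f\in R$, the identity of Lemma~\ref{res} holds on $C$, since both sides are derivations. By (\ref{br}), the $\vartheta_j$ are $C$-linear combinations of the $\xi_{X_i}$, $i\in J$, and so they preserve $C$. The module
\[
\mathcal G=\sum_{j\in J}C\vartheta_j=\sum_{j\in J}C\xi_{X_j}
\]
of derivations of $C$ contains all Hamiltonian fields, and hence is closed under commutators. By Lemma~\ref{res} it contains the $\xi_{X_j}^p$, so it is closed under $p$th powers. An element of $\mathcal G$ is determined by its values on the $X_i$, $i\in J$. Consequently
\begin{equation}\label{toral}
\vartheta_j^p=\vartheta_j\quad\text{on }C .
\end{equation}

\smallskip\noindent\emph{Step 3: the contradiction.}
Let $f$ be a monomial in the $X_i$, $i\in J$, with non-negative exponents congruent to the $a_i$ modulo $p$. By the choice of the $a_i$,
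\[
\lambda:=f^{-1}\xi_f=\sum_{i,j\in J}a_iP_{ij}\vartheta_j=t\sum_{i,j\in J}a_i\frac{P_{ij}-h_{ij}}t\,\vartheta_j .
\]
Hence $\lambda^p(\bar B)\subset t^p\bar B$. On the other hand, Lemma~\ref{res} gives $\lambda^p=f^{-p}\xi_f^p=\lambda+\xi_u$ on $C$, where $u=g/f^p\in C$. Evaluating on $X_j$, $j\in J$, we find
\[
\sum_{i\in J}(a_i+\vartheta_iu)P_{ij}=\frac{\lambda^p(X_j)}{X_j}=\frac{\lambda^p(y_j)}{y_j}\in t^p\bar B .
\]
The matrix $t^NP^{-1}$ has entries in $\bar B$, and $p>N$. So $a_i+\vartheta_iu\in t\bar B$ for every $i\in J$.

Now apply $1-\vartheta_i^{p-1}$. This operator preserves $t\bar B$ and fixes $a_i$, and by (\ref{toral}) it kills $\vartheta_iu$. Thus $a_i\in t\bar B$. Since $t$ is not a unit, $p$ divides every $a_i$, which is the desired contradiction.\qed

\section{The dimensions of the irreducible representations}\label{s4}

For a closed point $\chi$ of $\Spec Z$ let $A_\chi=A/(\ker\chi)A$. Every irreducible $A$-module is a module over exactly one $A_\chi$. We use the theorem of De Concini and Procesi that $A_\chi\cong A_{\chi'}$ whenever $\chi$ and $\chi'$ lie on the same symplectic leaf (\cite[\S11]{DP}; see also \cite[Theorem 4.2]{BG}).

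\begin{Lem}\label{dec}
Let $Y\subset\Spec Z$ be closed and irreducible, with a limit set $S$. Suppose that $A_{\chi'}\cong A_\chi$ for all $\chi'$ in a Zariski dense subset of $Y$.
\begin{enumerate}
\item The dimension of every irreducible $A_\chi$-module is divisible by $\deg_m(H_S)$.
\item If the maximal semisimple quotient of $A\otimes_Z\C(Y)$ has dimension $m^{\dim Y}$ over $\C(Y)$, then all these dimensions are equal to $\deg_m(H_S)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The structure constants $z_{ab}^c$ define a morphism from $Y$ to the variety of algebra structures on $\C^{m^n}$. The $GL_{m^n}$-orbit of $A_\chi$ is locally closed. Its preimage is dense, and hence open, in $Y$. So if $F$ is an algebraic closure of $\C(Y)(t)$, then
\[
A_F:=A\otimes_ZF\cong A_\chi\otimes_\C F .
\]
It therefore suffices to consider the irreducible $A_F$-modules $V_1,V_2,\dots$.

Extend $\cV$ to a valuation ring $\mathcal W$ of $F$. Its residue field is an algebraic closure $\bar\kappa$ of $\kappa$. By Lemma~\ref{sc}, $\mathcal A=\bigoplus_a\mathcal W\,t^{|a|}x^a$ is a subring of $A_F$, and
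\[
\mathcal A\otimes_{\mathcal W}\bar\kappa=(\overline A\otimes\bar\kappa)/(x_i^m-\bar y_i).
\]
For $0\ne v\in V_i$, the $\mathcal W$-module $\mathcal Av$ is finitely generated and torsion free, and it spans $V_i$. So it is free of rank $\dim V_i$. Let $k_i$ be the length of its reduction $\overline V_i=\mathcal Av\otimes\bar\kappa$. Lemma~\ref{qp} gives $\dim V_i=k_i\deg_m(H_S)$, which proves (1).

The character of the regular representation of $A_F$ is a sum of characters of the $V_i$. Reducing this identity and using the linear independence of irreducible characters, we see that every irreducible $\mathcal A\otimes\bar\kappa$-module occurs in some $\overline V_i$. Under the hypothesis of (2), Lemma~\ref{qp} now yields
\[
\sum k_i\ \ge\ \frac{m^{|S|}}{\deg_m(H_S)^2}\ \ge\ \frac{m^{\dim Y}}{\deg_m(H_S)^2}=\sum k_i^2 .
\]
Hence $k_i=1$ for all $i$.
\end{proof}

\begin{Thm}\label{main}
Let $m\ge2$ and let $\bA$ satisfy {\rm(A1)} and {\rm(A2)}. For every symplectic leaf $\cO$ of $\Spec Z$ there is a set $S\supset L$ with
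\[
\rank H_S=\dim\cO
\]
such that $\deg_m(H_S)$ divides the dimension of every irreducible $A$-module $V$ lying over a point of $\cO$. In particular, if $m$ is good, then
\[
m^{\frac12\dim\cO}\ \text{ divides }\ \dim V .
\]
\end{Thm}

\begin{proof}
Let $Y$ be the Zariski closure of $\cO$. It is irreducible, since $\cO$ is a connected complex manifold. Its ideal is Poisson, since Hamiltonian fields are tangent to $\cO$. On the dense subset $\cO$ the bracket has rank $\dim\cO$ and the algebras $A_\chi$ are all isomorphic. Take a limit set $S$ of $Y$, and apply Proposition~\ref{rank} and Lemma~\ref{dec}(1).
\end{proof}

\begin{Rem}
The multiplicities of the indecomposable projective modules in $A_\chi$ are the dimensions of the irreducible ones. So the theorem says that for $\chi\in\cO$, the algebra $A_\chi$ is a matrix algebra of size $\deg_m(H_S)$ over some algebra. The leaf need not be algebraic.
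\end{Rem}

\begin{Rem}
If $m$ is not good, then (\ref{div}) fails for the quasipolynomial algebra with the same matrix $H$. This follows from Lemma~\ref{qp}, since there the leaf through a point with support $S$ has dimension $\rank H_S$. Nor can divisibility be replaced by equality. For odd $m$, the algebra $U_\varepsilon(\mathfrak{sl}_2)$ has irreducible modules of dimensions $1,\dots,m$ over a leaf consisting of one point.
\end{Rem}

\section{Graded solvable algebras and the algebra $F_q(N)$}\label{s5}

In this section we assume in addition that $L=\emptyset$, that $X_i=x_i^m$, and that the following holds for each $i$.
\begin{itemize}
\item[(S1)] For $j<i$, the element $r_{ij}$ involves only $x_1,\dots,x_{i-1}$.
\item[(S2)] There is a $\Z$-grading $\deg_i$ of the $\Lambda$-algebra $\bA$, with homogeneous generators, such that $\deg_ix_j=h_{ij}$ for $j<i$ and $\deg_ix_i$ is prime to $m$.
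\end{itemize}
This setting is close to Panov's, and for his algebras and admissible $m$ the dimension formula is in \cite[Theorem 4.2]{P2}. Our purpose is to show that Theorem~\ref{main} is exact here, whether or not $m$ is good. In the next proof, the divided powers are handled as in \cite[Corollary 2.9]{P2}, and the element $U$ comes from Goodearl's analysis of Poisson polynomial rings \cite{G}.

\begin{Lem}\label{solv}
Let $I\subset Z$ be a prime Poisson ideal which is homogeneous for all the gradings, and let $K$ be the fraction field of $Z/I$. Then the maximal semisimple quotient of $A\otimes_ZK$ is a division algebra of dimension $m^{\dim Z/I}$ over $K$.
\end{Lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\bA',A',Z'$ be the algebras belonging to $x_1,\dots,x_{n-1}$. Let $I'=I\cap Z'$, let $K'$ be the fraction field of $Z'/I'$, and let $D$ be the division algebra given by induction. The kernel $\mathfrak N$ of $A'\to D$ is the largest ideal which is nilpotent modulo $I'A'$, so it is homogeneous.

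Write $x=x_n$, $X=x^m$, $s=\deg_nx$ and $Q=q^s$. For homogeneous $b\in\bA'$ we have $xb=\sigma(b)x+\delta(b)$, where $\sigma(b)=q^{\deg_nb}b$ and $\delta(b)\in\bA'$. Since $\sigma\delta=Q\delta\sigma$,
\begin{equation}\label{bin}
x^mb=\sum_{j=0}^m\binom mj_Q\delta^j\sigma^{m-j}(b)\,x^{m-j}.
\end{equation}
As $\varepsilon^s$ has order $m$, the coefficients with $0<j<m$ are divisible by $\hbar$.

We first show that $\delta(\mathfrak N)\subset\mathfrak N$. Since $X$ is central in $A$, (\ref{bin}) shows that $\tau=\delta^m/\hbar$ preserves $\bA'$. The divided power $\delta^{(j)}=\delta^j/(j)_Q!$ is a unit multiple of $\tau^{j_1}\delta^{j_0}$, where $j=mj_1+j_0$ and $0\le j_0<m$. So it acts on $A'$, and
\begin{equation}\label{leib}
\delta^{(j)}(uv)=\sum_i\delta^{(i)}\sigma^{j-i}(u)\,\delta^{(j-i)}(v).
\end{equation}
Let $\alpha$ be the derivation of $A$ which multiplies a homogeneous $b$ by $(\deg_nb)/m$. For $z\in Z'$ we have $\sigma(z)=z$ and $\delta(z)=0$ in $A'$, so (\ref{bin}) gives
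\begin{equation}\label{pore}
\{X,z\}=\alpha(z)X+\tau(z).
\end{equation}
Hence $\tau(I')\subset I'$. It follows that $I'Z$ is a Poisson ideal and that every $\delta^{(j)}$ preserves $I'A'$.

Now let $b\in\mathfrak N$ be homogeneous, with $b^r\in I'A'$. Expand $\delta^{(r)}(b^r)\in I'A'$ by (\ref{leib}). One term is a non-zero multiple of $\delta(b)^r$, and every other term contains a factor $b$. Thus $\delta(b)^r\in\mathfrak N$, and so $\delta(b)\in\mathfrak N$.

Consequently the domain $E=D[x;\sigma,\delta]$ is the quotient of $A\otimes_{Z'}K'$ by a nilpotent ideal. It is free of rank $m\dim_{K'}D$ over $K'[X]$. If $I=I'Z$, then $K=K'(X)$ and we are done.

Otherwise $IK'[X]$ is generated by a polynomial $\phi=X^r+aX^{r-1}+\cdots$ with $r\ge1$. Call a monic polynomial \emph{stable} if it generates an $\alpha$-stable Poisson ideal of $K'[X]$. By (\ref{pore}), a stable $\psi$ of degree $e$ satisfies
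\[
\alpha(\psi)=es\psi,\qquad\{\psi,z\}=e\,\alpha(z)\psi\quad(z\in K').
\]
Apply this to $\phi$ and compare the coefficients of $X^{r-1}$. We find that $U=X+a/r$ satisfies $\alpha(U)=sU$ and $\{U,z\}=\alpha(z)U$. If $\psi=\sum a_jU^j$ is stable of degree $e$, we then get $\alpha(a_j)=(e-j)sa_j$ and $\{a_j,z\}=(e-j)\alpha(z)a_j$. Taking $z=a_j$ gives $a_j=0$ for $j<e$. So every stable polynomial is a power of $U$. In particular $\phi=U$ and $K=K'$.

The derivations $\alpha$ and $D_z$, $z\in Z$, act on $A\otimes_{Z'}K'$. In characteristic $0$, derivations preserve the minimal primes of a Noetherian algebra, so they act on $E$. The discriminant of the domain $E$ over $K'[X]$ is non-zero. By Lemma~\ref{disc} it is therefore a $K'$-multiple of a power of $U$.

Since $D$ is separable over $K'$, there is a $c\in D$ with $\delta(b)=cb-\sigma(b)c$ for all $b\in D$. The element $\varepsilon^{-s}\sigma(c)$ has the same property, so after averaging we may assume $\sigma(c)=\varepsilon^sc$. Put $y=x-c$. Then $E=D[y;\sigma]$ and $X=y^m+c^m$, with $y^m$ and $c^m$ central.

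Let $\psi$ be the minimal polynomial of $c^m$ over $K'$. Then $\psi(X)\in y^mE$, so $E/\psi(X)E$ is not semisimple. Hence $\psi$ divides the discriminant, and $\psi=U$. This means that $U=y^m$, and the maximal semisimple quotient of $E/UE$ is $D$.
\end{proof}

\begin{Thm}\label{exact}
Under the assumptions of this section, for every symplectic leaf $\cO$ there is a set $S$ with $\rank H_S=\dim\cO$ such that every irreducible module over a point of $\cO$ has dimension exactly $\deg_m(H_S)$.
\end{Thm}

\begin{proof}
The gradings define an action of a torus $\mathbb T$ on $\bA$, and it induces Poisson automorphisms of $Z$. The closure $Y$ of $\mathbb T\cO$ is irreducible, and its ideal is as in Lemma~\ref{solv}. On $\mathbb T\cO$, the rank of the bracket and the isomorphism class of $A_\chi$ are constant. Apply Proposition~\ref{rank} and Lemma~\ref{dec}(2).
\end{proof}

\begin{Rem}
We can now recover the theorem of \cite{JZ} without listing leaves or modules. The algebra $F_q(N)$ has generators $z_i,z_i^*$, $0\le i<N$, and relations
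\begin{gather*}
z_iz_j=q^{-1}z_jz_i,\quad z_i^*z_j^*=qz_j^*z_i^*\quad(i<j),\qquad z_iz_j^*=q^{-1}z_j^*z_i\quad(i\ne j),\\
z_iz_i^*-z_i^*z_i=(q^2-1)\sum_{j>i}z_jz_j^* .
\end{gather*}
Let $m$ be odd and order the generators as $z_{N-1},z_{N-1}^*,\dots,z_0,z_0^*$. Then (A1), (A2) and (S1) hold by \cite[\S2 and \S3.2]{JZ}. For (S2) at $z_i$, give all generators degree $-1$. For (S2) at $z_i^*$, give $z_i$ degree $0$, give $z_i^*$ degree $2$, and give the other generators degree $1$.

It remains to see that $m$ is good. Work over a field of characteristic $\ne2$. Let $v$ be a vector with entries $a_i$ at $z_i$ and $b_i$ at $z_i^*$, and put
\[
l_i=\sum_{j<i}(a_j-b_j),\qquad r_i=\sum_{j>i}(a_j+b_j).
\]
Then $l_1,\dots,l_N,r_{-1},\dots,r_{N-2}$ are coordinates for $v$, and $l_0=r_{N-1}=0$. The entries of $Hv$ at $z_i$ and $z_i^*$ are $l_i-r_i$ and $l_i+r_i$. The conditions that $v$ is supported on $S$ and lies in $\ker H_S$ are thus, for each $i$,
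\[
\begin{array}{ll}
l_{i+1}=l_i,\ \ r_{i-1}=r_i&\text{if }z_i,z_i^*\notin S,\\
l_i=r_i,\ \ l_{i+1}=r_{i-1}&\text{if }z_i\in S,\ z_i^*\notin S,\\
l_i=-r_i,\ \ l_{i+1}=-r_{i-1}&\text{if }z_i\notin S,\ z_i^*\in S,\\
l_i=r_i=0&\text{if }z_i,z_i^*\in S.
\end{array}
\]
A system of equations of the forms $u=0$ and $u=\pm u'$ has the same rank in every characteristic $\ne2$. So every odd $m$ is good, and Theorem~\ref{exact} gives (\ref{eq}).
\end{Rem}

\section{Quantum symmetric pairs}\label{s6}

Let $\mathfrak g$ be a complex semisimple Lie algebra with root system $\Phi$, weight lattice $P$ and Weyl group $W$. Let $\mathfrak k$ be the fixed subalgebra of an involution given by a Satake diagram. We write $\theta$ for the induced involution of $P$. It fixes pointwise the root system $\Phi_\bullet$ of the black nodes. As in \cite{SZ}, we take $m$ odd and prime to the numbers $(\beta,\beta)/2$, $\beta\in\Phi$. Let $\bA$ be the integral form of the $\imath$quantum group used there, localized at the root of unity, and let $U^\imath_\varepsilon=A$.

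We use the following results of Song and Zhang \cite[\S\S2--4 and Proposition 6.5]{SZ}.
\begin{enumerate}
\item $\bA$ has a basis of ordered monomials in root vectors $B_\beta$ ($\beta\in\Phi^+$), $E_\gamma$ ($\gamma\in\Phi_\bullet^+$) and in the $K_\mu$ ($\mu\in P^\theta$). It has a filtration, with the $K_\mu$ in degree $0$, whose associated graded algebra is quasipolynomial. The relations are those which hold between $F_\beta,E_\gamma,K_\mu$ in the graded algebra of De Concini and Kac \cite[\S1.7]{DK}.
\item The Frobenius center $Z_0^\imath$ is a central Poisson subalgebra. It is generated by the $K_{m\mu}$ and by elements with leading terms $B_\beta^m$ and $E_\gamma^m$.
\item The leaf in $\Spec Z_0^\imath$ of an irreducible module $V$ has dimension $a(V)-\dim\mathfrak g+\dim\mathfrak k$, where $a(V)$ is the dimension of the twisted conjugacy class attached to $V$.
\end{enumerate}
Only finitely many comparisons of degrees occur in the relations and in (2). So the filtration may be replaced by one given by positive integral weights on the root vectors, and (A1), (A2) hold with $Z=Z_0^\imath$. Thus Theorem~\ref{main} applies, and it remains to examine the matrices $H_S$.

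Recall that there are no odd bad primes in the classical types. The prime $3$ is bad for all exceptional types, and $5$ is bad for $E_8$. The passage to the Weyl group in the next proof is modelled on the degree computations in \cite{DKP}.

\begin{Lem}\label{weyl}
If a prime $p\mid m$ is not bad for $\mathfrak g$, then every $H_S$ with $S\supset L$ keeps its rank modulo $p$.
\end{Lem}

\begin{proof}
Let $\Bbbk$ be $\mathbb Q$ or $\mathbb F_p$. Let $\widetilde P$ be obtained from $P$ by replacing the weight lattice of each factor of type $A_r$ by $\Z^{r+1}$. Lift $\theta$ to an isometric involution of $\widetilde P$, and put $\fh=\widetilde P\otimes\Bbbk$. The form on $\fh$ is non-degenerate and no root is isotropic. Let $\fh=\fh^+\oplus\fh^-$ be the orthogonal decomposition into eigenspaces of $\theta$. The dimension of $\fh^+$ does not depend on $\Bbbk$, and $\fh^+$ maps onto $P^\theta\otimes\Bbbk$. We pull the form $H_S$ back along this map, which does not change its rank. It suffices to show that the radical of the resulting form has a dimension independent of $\Bbbk$.

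Attach the root $-\beta$ to $B_\beta$ and the root $\gamma$ to $E_\gamma$. Let $\beta_1,\dots,\beta_r$ and $\gamma_1,\dots,\gamma_s$ be the roots so attached to the members of $S$ in the two families. By (1), they can be numbered so that the entries of $H$ within the families are $(\beta_i,\beta_j)$ and $(\gamma_i,\gamma_j)$ for $i<j$. The entries between the two families are zero. The entry of $K_\mu$ against a generator with root $\beta$ is $(\mu,\beta)$.

Consider a vector $(a,a',\mu)\in\Bbbk^r\oplus\Bbbk^s\oplus\fh^+$, and put
\[
\alpha=\sum a_i\beta_i,\qquad\alpha'=\sum a_i'\gamma_i,\qquad\eta_j=\mu-\alpha+2\sum_{i\le j}a_i\beta_i .
\]
The vector is orthogonal to the $j$th generator of the first family exactly when $(\eta_{j-1}+\eta_j,\beta_j)=0$, that is, when $\eta_j=s_{\beta_j}\eta_{j-1}$. These conditions determine $a$ from $\eta_0=\mu-\alpha$, and they give
\[
u(\mu-\alpha)=\mu+\alpha,\qquad u=s_{\beta_r}\cdots s_{\beta_1}.
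\]
Likewise the second family determines $a'$ from $\mu-\alpha'$ and gives $u'(\mu-\alpha')=\mu+\alpha'$, where $u'=s_{\gamma_s}\cdots s_{\gamma_1}$ is trivial on $\fh^-$. Orthogonality to $\fh^+$ means that $\alpha+\alpha'\in\fh^-$.

For a vector in the radical, $\eta=\mu-\alpha$ thus has the components $\eta^+=\mu+\alpha'$ and $\eta^-=-(\alpha+\alpha')$, and $u'u\eta=\theta\eta$. Conversely, let $u'u\eta=\theta\eta$. Put
\[
\mu=\tfrac12(\eta+u\eta)=\tfrac12(\eta^++u'^{-1}\eta^+)\in\fh^+,
\]
and define $a$ and $a'$ by the two sequences of reflections, starting from $\eta$ and $u'^{-1}\eta^+$. This is the inverse construction. So the radical is isomorphic to the fixed space of $g=\theta u'u$ in $\fh$.

We compute the fixed space on each $\theta$-orbit of simple factors. If two factors are interchanged, it is isomorphic to the fixed space of $g^2\in W$ on one of them. So we may consider a single factor.

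On a classical factor, $g$ is a signed permutation in suitable coordinates. This includes $D_4$, because $\theta^2=1$. The dimension of the fixed space is then the number of cycles whose product of signs is $+1$.

On an exceptional factor, suppose first that $g\in W$. By \cite[Lemmas 2 and 3]{Ca}, $g$ is a product of reflections in linearly independent roots. As $p$ is not bad, the quotient of the root lattice by their span has no $p$-torsion \cite[I, \S4]{SS}, so these roots stay independent in $\fh$. A vector fixed by a product of reflections in independent roots is fixed by each of them. So the codimension of the fixed space is the number of these roots.

Finally, if $g\notin W$, the factor is $E_6$ and $g=-w$ with $w\in W$. Then $-w$ is an element of the Weyl group of $E_7$ which acts by $-1$ on the line orthogonal to $E_6$, and the previous case applies.
\end{proof}

\begin{Thm}\label{qsp}
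Let $m'$ be the largest divisor of $m$ which has no bad prime factor. Then the dimension of every irreducible $U^\imath_\varepsilon$-module $V$ is divisible by
\[
(m')^{\frac12(a(V)-\dim\mathfrak g+\dim\mathfrak k)} .
\]
In particular, \cite[Conjecture 7.6]{SZ} holds whenever $m$ has no bad prime factor. It holds for all $m$ allowed in \cite{SZ} if the simple factors of $\mathfrak g$ are of types $A$, $B$, $C$, $D$ or $G_2$.
\end{Thm}

\begin{proof}
Take $S$ as in Theorem~\ref{main}. By Lemma~\ref{weyl}, the numbers $m_j$ of $H_S$ are prime to $m'$. Hence $(m')^{\frac12\rank H_S}$ divides $\deg_m(H_S)$, and (3) identifies the exponent.
\end{proof}

For the trivial involution this is a new proof, for these $m$, of the theorem of Kremnizer and Sevostyanov. What our argument leaves open of the conjecture is the power of $3$ in the types $F_4,E_6,E_7,E_8$ and the power of $5$ in type $E_8$.

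\end{document}
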